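\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
  \newtheorem{exmp}[thm]{Example}
  \newtheorem{ques}[thm]{Question}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\fm{\mathfrak{m}}
\newcommand\be{\mathbf{e}}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gs{\sigma}
\newcommand\gt{\tau}
\newcommand\gG{\Gamma}
\newcommand\gD{\Delta}
\newcommand\eps{\varepsilon}
\newcommand\void{\varnothing}
\newcommand\supp{\operatorname{supp}}
\newcommand\set{\operatorname{set}}
\newcommand\bpol{\operatorname{\mathsf{b-pol}}}
\title[Balls supporting Eliahou-Kervaire type resolutions]{On balls supporting Eliahou-Kervaire type resolutions beyond the Cohen-Macaulay case}
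\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Okazaki and Yanagawa proved that the Eliahou-Kervaire resolution of a stable ideal, and the modified one of a Borel fixed ideal, are supported by regular CW balls when the ideal is Cohen-Macaulay. In both cases we replace this hypothesis by a necessary and sufficient condition. We also extend the first result to all primary ideals with regular linear quotients. When the free bases may be chosen at will, we classify the stable ideals generated in one degree that are minimally resolved by a ball. For arbitrary degrees this property is NP-hard to recognize, already for Borel fixed ideals in six variables.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$, and put $S=\kk[x_1,\dots,x_n]$ and $\fm=(x_1,\dots,x_n)$. Monomial ideals are nonzero and proper unless stated otherwise, and $G(I)$ is the minimal set of monomial generators of $I$. For a monomial $m$, let $\supp(m)$ be the set of indices of its variables and $\max(m)$ the largest of them. For $F\subseteq[n]=\{1,\dots,n\}$, put $x_F=\prod_{i\in F}x_i$. We write $wx_k^\infty\in I$ if $wx_k^l\in I$ for some $l$.

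Let $X$ be a regular CW complex whose cells are given degrees in $\NN^n$ in an order-preserving way. Homogenizing its cellular chain complex yields a complex of free $S$-modules, which is said to be {\em supported by} $X$ (\cite{BS}). We say that a resolution with given free bases is {\em supported by a ball} if it arises in this way from a regular CW complex homeomorphic to a closed ball. An ideal is {\em minimally resolved by a ball} if this holds for some choice of bases of its minimal free resolution.

Recall that $I$ is {\em Borel fixed} if $x_im/x_j\in I$ for all monomials $m\in I$, all $j\in\supp(m)$ and all $i<j$, whatever the characteristic of $\kk$. It is {\em stable} if this is required only for $j=\max(m)$. Mermin \cite{M} and Clark \cite{C} found a regular CW complex supporting the Eliahou-Kervaire resolution \cite{EK} of a stable ideal. Okazaki and Yanagawa proved that this complex is a ball if $S/I$ is Cohen-Macaulay (\cite[Theorem 3.8]{OY2}). Our first result determines all stable ideals for which it is a ball. For stable $I$, put $h(I)=\max\{\max(m)\mid m\in G(I)\}$.

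\medskip

\noindent{\bf Theorem~\ref{thm:EK}.}
{\it The Eliahou-Kervaire resolution of a stable ideal $I$ is supported by a ball if and only if, for every $m\in G(I)$ with $k:=\max(m)<h(I)$ and every $E\subseteq\supp(m)\setminus\{k\}$, the monomial $w=m/(x_kx_E)$ satisfies
\begin{equation}\label{eq:star}
wx_k^\infty\in I\ \Longrightarrow\ wx_{k+1}^\infty\in I.
\end{equation}}

A Borel fixed ideal $I$ also has the {\em modified Eliahou-Kervaire resolution} of \cite{OY1}, which generalizes the complex of boxes of Nagel and Reiner \cite{NR}. A single regular CW complex supports this resolution and the corresponding ones of the polarization $\bpol(I)$ and of the squarefree strongly stable ideal $I^\gs$. It is a ball in the Cohen-Macaulay case by \cite[Theorem 5.1]{OY2}, while \cite[Remark 6.2]{OY2} shows that otherwise it may or may not be one.

\medskip

\noindent{\bf Theorem~\ref{thm:mod}.}
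{\it The modified Eliahou-Kervaire resolution of a Borel fixed ideal $I$ is supported by a ball if and only if \eqref{eq:star} holds for the monomials $w=(m/x_k)\prod_{i\in E}(x_{i+1}/x_i)$, where $m$, $k$ and $E$ range as above.}

\medskip

A Cohen-Macaulay stable ideal contains a power of each of $x_1,\dots,x_{h(I)}$. Hence the two theorems of \cite{OY2} are special cases of ours.

Herzog and Takayama \cite{HT} extended the Eliahou-Kervaire resolution to ideals with {\em regular linear quotients}. Goodarzi \cite{G}, and independently Dochtermann and Mohammadi \cite{DM}, showed that this resolution too is supported by a regular CW complex. For this class we settle the Cohen-Macaulay case.

\medskip

\noindent{\bf Theorem~\ref{thm:CM}.}
{\it Let $I$ be a Cohen-Macaulay ideal of codimension $h$ with regular linear quotients. Then the complex supporting its Herzog-Takayama resolution is Cohen-Macaulay. In the notation of \S\ref{sec:HT}, it is a ball if and only if $\#(\supp(m)\cup\set(m))\le h$ for all $m\in G(I)$ with $\#\set(m)\le h-2$. In particular, it is a ball for every primary ideal with regular linear quotients.}

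\medskip

These results concern fixed bases. The last two concern all bases at once.

\medskip

\noindent{\bf Theorems~\ref{thm:prod} and \ref{thm:lin}.}
{\it If $J$ has regular linear quotients, then $\fm J$ is minimally resolved by a ball. A stable ideal $I$ generated in one degree is minimally resolved by a ball if and only if $x_{h(I)}m/x_{\max(m)}\in I$ for all $m\in G(I)$.}

\medskip

\noindent{\bf Theorem~\ref{thm:NP}.}
{\it It is NP-hard to decide whether a Borel fixed ideal in six variables is minimally resolved by a ball.}

\medskip

For fixed $n$, the criteria above can be tested in polynomial time. Thus, unless $\mathrm P=\mathrm{NP}$, no criterion of this kind covers arbitrary bases and arbitrary degrees together.

The proofs in \cite{OY2} rest on EL-shellability and constructibility. We instead apply discrete Morse theory \cite{F} to the link of every cell, and conclude by Whitehead's theorem on collapsible manifolds. The use of Morse matchings for ideals with linear quotients goes back to Batzies and Welker \cite{BaWe}.

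\section{Preliminaries}

A {\em ranked poset} is a finite poset $\gG$ with a least element $\hat0$ and a strictly increasing function $\dim:\gG\to\ZZ$ such that $\dim\hat0=-1$. The face poset of a regular CW complex, with the empty cell as $\hat0$, is an example. It determines the complex up to homeomorphism. We give the complex the PL structure of the order complex of $\gG\setminus\{\hat0\}$.

We call $\gG$ a {\em PL poset} if, for each $\gt\neq\hat0$, the order complex of $(\hat0,\gt)$ is a PL sphere of dimension $\dim\gt-1$. Then $\gG$ is the face poset of a regular CW complex (\cite{B84}). Every open interval $(\gs,\gt)$ is then a PL sphere, since it is a link in one.

A {\em matching} on a subset $Q\subseteq\gG$ is a family of disjoint pairs $\rho<\gt$ in $Q$ with $\dim\gt=\dim\rho+1$. We always require it to be acyclic: there is no cycle $\rho_1<\gt_1>\rho_2<\dots<\gt_r>\rho_1$ through $r\ge2$ distinct pairs. Unpaired elements are {\em critical}, and a matching without critical elements is {\em perfect}.

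If $\varphi$ is an order-preserving or order-reversing map from $Q$ to a poset, then matchings on the fibers of $\varphi$ combine to a matching on $Q$, because $\varphi$ is constant on any cycle (cf.\ \cite[Chapter 11]{K}). We use this repeatedly. To {\em toggle} $i$ means to pair the elements that differ only in whether a specified set contains $i$. In our applications, deleting $i$ is order-preserving, so this is acyclic. Also, a critical vertex may always be paired with a critical $\hat0$.

\begin{prop}[Whitehead, Forman; see {\cite[Chapter 3]{RS}, \cite[\S5]{F}}]\label{prop:W}
Let $Y$ be the complex of a PL poset $\gG$, and assume that $Y$ is a PL $e$-manifold, possibly with boundary. If $\gG$ has a perfect matching, then $Y$ is a PL ball. If $\gG$ has a matching whose only critical element is an $e$-cell, then $Y$ is a PL sphere.
\end{prop}

Indeed, in the first case $Y$ is collapsible, and a collapsible PL manifold is a ball. In the second case $Y$ is homotopy equivalent to an $e$-sphere and so has no boundary. The first case then applies to the complement of the open critical cell.

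\begin{lem}\label{lem:key}
Let $\gG$ be a ranked poset.
\begin{enumerate}
\item If each interval $[\gs,\gt]$ with $\gs<\gt$ has a perfect matching, then $\gG$ is a PL poset.
\item Let $\gG$ be a PL poset with a perfect matching. Assume that for each $\gs\ne\hat0$ the set $\gG_{\ge\gs}$ has a matching with at most one critical element, and that this element has dimension $d$. Then the complex $X$ of $\gG$ is a PL $d$-ball.
\item Let $\gG$ be a PL poset with complex $X$, and let $p$ be a point of the open cell $\gs$. If $\gG_{\ge\gs}$ has a matching with $c$ critical elements, all of dimension $e$, then $H_*(X,X\setminus\{p\})$ is $\ZZ^c$, concentrated in degree $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We show by induction on the length that $(\gs,\gt)$ is a PL sphere of dimension $e=\dim\gt-\dim\gs-2$. If it is empty, then $\gs$ is paired with $\gt$, so $e=-1$. Otherwise $[\gs,\gt)$, with dimensions shifted, is a PL poset by induction. Its complex is a PL $e$-manifold, because the link of $\rho$ in the order complex of $(\gs,\gt)$ is the join $(\gs,\rho)*(\rho,\gt)$. Deleting $\gt$ from the given matching leaves one critical $e$-cell, so Proposition~\ref{prop:W} applies.

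(2) We show by descending induction that $\gG_{>\gs}$ is a PL ball or sphere of dimension $d-\dim\gs-1$. A maximal $\gs$ is critical in $\gG_{\ge\gs}$, so $\dim\gs=d$. In general, the link of $\rho$ in $\gG_{>\gs}$ is $(\gs,\rho)*\gG_{>\rho}$. Hence $\gG_{>\gs}$ is a PL manifold of the stated dimension, and Proposition~\ref{prop:W} applies to the PL poset $\gG_{\ge\gs}$. For $\gs=\hat0$ it gives a ball.

(3) The local homology is computed by the quotient of the cellular chain complex with basis $\gG_{\ge\gs}$. This quotient is homotopy equivalent to a free complex whose basis is the set of critical elements (\cite[Chapter 11]{K}).
\end{proof}

The complex $X$ is {\em Cohen-Macaulay} over a field if its reduced homology and all its local homology over that field vanish in degrees below $\dim X$. Balls have this property.

Finally, let $X_{\le b}$ be the subcomplex of cells of degree at most $b\in\NN^n$. By \cite{BS}, $X$ supports a resolution of the ideal generated by the degrees of its vertices if and only if every $X_{\le b}$ is empty or $\kk$-acyclic.

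\section{The complexes supporting the Eliahou-Kervaire and Herzog-Takayama resolutions}\label{sec:HT}

We identify monomials with their exponent vectors, and write $\be_F$ and $\be_i$ for those of $x_F$ and $x_i$. For $a\in(\ZZ\cup\{\infty\})^n$, we write $a\in I$ if $m\le a$ for some $m\in G(I)$.

Suppose that $G(I)$ is listed by nondecreasing degree, and that for each $m\in G(I)$ the ideal $(m'\mid m'\text{ precedes }m):m$ is generated by variables. Let $\set(m)$ be the set of their indices, and put $N(m)=[n]\setminus\set(m)$. For $a\in I$, let $g(a)$ be the first $m\in G(I)$ with $m\le a$. The ideal has {\em regular linear quotients} if moreover $\set(g(x_im))\subseteq\set(m)$ for all $m\in G(I)$ and $i\in\set(m)$. We assume this in the present section.

By \cite[Theorem 1.12]{HT}, the minimal free resolution of $I$ has a basis of symbols $(F,m)$ with $m\in G(I)$ and $F\subseteq\set(m)$. We call $m$ the {\em generator} of the symbol. Its homological degree is $\dim(F,m):=\#F$, and its degree is $m+\be_F$. For $F\neq\void$, its differential is a signed sum of monomial multiples of $(F\setminus i,m)$ and $(F\setminus i,g(x_im))$ for $i\in F$, the latter being omitted if it is not a symbol. A stable ideal has regular linear quotients with $\set(m)=[\max(m)-1]$, and one recovers the Eliahou-Kervaire resolution.

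Define $\hat m$ by $\hat m_i=m_i$ for $i\in\set(m)$ and $\hat m_i=\infty$ for $i\in N(m)$.

\begin{lem}\label{lem:g}
Let $a\in I$ and $m,u\in G(I)$.
\begin{enumerate}
\item $g(a)=m$ if and only if $m\le a\le\hat m$. In particular, $\hat m$ determines $m$.
\item $g(a+\be_i)=g(g(a)+\be_i)$. If $a\le a'$, then $\widehat{g(a)}\le\widehat{g(a')}$.
\item Let $(F,m)$ have degree $b$, and let $\hat u\le\hat m$. If $u_j<b_j$, then $j\in\set(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) restates the definition of $\set(m)$.

(2) Infinite entries may be replaced by large integers. Put $m=g(a)$ and $m'=g(m+\be_i)$. Regularity gives $N(m)\subseteq N(m')$. Since $a+\be_i$ arises from $m+\be_i$ by raising entries indexed by $N(m)$, (1) gives $g(a+\be_i)=m'$. By iteration, $\set(g(a'))\subseteq\set(g(a))$. For $j$ in the smaller set, $g(a)_j=a_j\le a'_j=g(a')_j$.

(3) Suppose $j\in N(u)$. Then $j\in N(m)$ and $b_j=m_j$. Let $a$ be $\hat m$ with its $j$-th entry replaced by $u_j$. As $u\le a$, (2) gives $j\in N(g(a))$. Hence $g(a)=g(\hat m)=m$, and so $m_j\le u_j$, a contradiction.
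\end{proof}

Let $\gG_I$ consist of the symbols and a least element $\hat0$, with
$$
(F',m')\le(F,m)\iff \hat m\le\hat m'\ \text{ and }\ m'+\be_{F'}\le m+\be_F .
$$
Given such a relation, put $A=\{i\mid m'_i>m_i\}$. Then $A\subseteq F$ and $F'\subseteq F\setminus A$. Also $m'\le m+\be_A\le\hat m'$, so $m'=g(x_Am)$. Thus $\gG_I$ is ranked, and the relations that lower the dimension by one correspond exactly to the terms of the differential.

The regularity in the next statement is known from \cite{DM,G}. We include a proof that gives the PL form we need.

\begin{prop}\label{prop:PL}
$\gG_I$ is a PL poset, and it has a perfect matching.
\end{prop}

\begin{proof}
The map $(F,m)\mapsto\hat m$ is order-reversing, and its fibers are Boolean lattices. Only the fiber of the first generator is a single element. We toggle an index in each of the other fibers and pair this element with $\hat0$. This gives a perfect matching.

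Now let $\gs<\gt=(H,w)$, and let $c$ be the degree of $\gt$. By Lemma~\ref{lem:key}(1), it suffices to match $[\gs,\gt]$ perfectly. Suppose $\gs=\hat0$. The symbols in the interval with generator $u$, if any, form the Boolean lattice on $\{i\in\set(u)\mid u_i<c_i\}$. This set is empty exactly for $u=g(c)$, and we proceed as before.

Let $\gs=(F,m)$ have degree $b$. If $m=w$, the interval is Boolean. Otherwise choose $k$ with $m_k>w_k$, so that $m_k=b_k=c_k=w_k+1$. For $(G,u)$ in the interval, let $\psi$ be the entrywise minimum of $\hat u$ and $c$. Then $w\le\psi\le c$ and $u=g(\psi)$. Consider a nonempty fiber of the order-reversing map $(G,u)\mapsto(\psi_i)_{i\neq k}$. If $b_i\le\psi_i<c_i$ for some $i\ne k$, we toggle $i$.

Otherwise let $a$ be $\psi$ with its $k$-th entry replaced by $w_k$, and put $T=\{i\ne k\mid a_i<c_i\}$. Then
$$
c=a+\be_{T\cup k},\qquad w\le a\le a+\be_k\le\hat m,\qquad a_i<b_i\ \text{ for }i\in T\cup k .
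$$
A member $(G,u)$ of the fiber has $\psi\in\{a,a+\be_k\}$ and $G=\{i\mid\psi_i<c_i\}$. So it is $(T\cup k,g(a))$ or $(T,g(a+\be_k))$. Conversely, these two are symbols by Lemma~\ref{lem:g}(2) and (3). The degree of each is at most $c$, agrees with $c$ on $\set(u)$, where $u$ is its generator, and is at least $b$ on $N(u)$ by Lemma~\ref{lem:g}(3). Hence both lie in the fiber. They are comparable by Lemma~\ref{lem:g}(2), and we pair them.
\end{proof}

Let $X_I$ be the complex of $\gG_I$. In a regular CW complex, the nonzero incidence numbers are exactly those between a cell and its facets. Hence $X_I$ is {\em the} regular CW complex supporting the resolution with the above bases.

Let $\gs=(F,m)$ have degree $b$. For $B\subseteq N(m)$, let $v^B$ have the entries $b_i-1$ for $i\in\set(m)\cup B$ and $\infty$ elsewhere. Put
$$
\gD_\gs=\{B\subseteq N(m)\mid v^B\in I\}.
$$

\begin{prop}\label{prop:link}
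Fix $k\in N(m)$. Then $(\gG_I)_{\ge\gs}$ has a matching whose critical elements correspond bijectively to the sets $B\in\gD_\gs$ with $k\notin B$ and $B\cup k\notin\gD_\gs$. The element corresponding to $B$ has dimension $\#\set(m)+\#B$.
\end{prop}

\begin{proof}
We use the order-reversing map $(G,u)\mapsto(\hat u_i)_{i\neq k}$. If $b_i\le\hat u_i<\infty$ on a fiber for some $i\neq k$, we toggle $i$. On any other nonempty fiber, $\hat u$ agrees outside $k$ with $v^B$ for some $B\in\gD_\gs$ with $k\notin B$.

Fix any $B\in\gD_\gs$ with $k\notin B$, and put $T=\set(m)\cup B$. For $b_k-1\le t\le\infty$, let $a(t)$ be $v^B$ with its $k$-th entry replaced by $t$. Let $t_0$ be the least such $t$ with $a(t)\in I$, and put $u^{(t)}=g(a(t))$ for $t\ge t_0$. Since $a(t)\le\hat m$, Lemma~\ref{lem:g} gives $\hat u^{(t)}\le\hat m$ and $T\subseteq\set(u^{(t)})$. Hence $\hat u^{(t)}$ is $a(t)$ or $a(\infty)$.

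Let $t_1$ be the $k$-th entry of $u^{(\infty)}$. By Lemma~\ref{lem:g}(3) we have $t_1\ge b_k$, and so $t_1\ge t_0$. Moreover $u^{(t)}=u^{(\infty)}$ for $t\ge t_1$, while $\hat u^{(t)}=a(t)$ for $t<t_1$. Using Lemma~\ref{lem:g}(3) once more, we see that the fiber consists exactly of
$$
(T\cup k,u^{(t)})\quad(t_0\le t<t_1)\qquad\text{and}\qquad
(T,u^{(t)})\quad(\max\{t_0,b_k\}\le t\le t_1).
$$
By Lemma~\ref{lem:g}(2), $(T,u^{(t+1)})<(T\cup k,u^{(t)})$, and we pair these. This is acyclic, since the pairs are fibers of the $k$-th entry of the degree. The element $(T,u^{(t_0)})$ is left over if $t_0\ge b_k$, that is, if $B\cup k\notin\gD_\gs$. Otherwise nothing is left.
\end{proof}

We can now prove the two main theorems of this section.

\begin{thm}\label{thm:EK}
Let $I$ be stable and $h=h(I)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X_I$ is a PL $(h-1)$-ball.
\item[(b)] $X_I$ is homeomorphic to a closed ball.
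\item[(c)] $X_I$ is Cohen-Macaulay over some field.
\item[(d)] For all $m\in G(I)$ with $k:=\max(m)<h$ and all $E\subseteq\supp(m)\setminus\{k\}$, the monomial $w=m/(x_kx_E)$ satisfies \eqref{eq:star}.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) $\Rightarrow$ (b) $\Rightarrow$ (c). Let $\gs=(F,m)$, $k=\max(m)$ and $E=[k-1]\setminus F$. We have $b_j=0$ for $j>k$ and for $j\in E\setminus\supp(m)$. Thus $\gD_\gs\subseteq\{\void,\{k\}\}$, and $\gD_\gs$ has no members unless $E\subseteq\supp(m)$. In that case put $w=m/(x_kx_E)$. Stability allows us to lower the last variable of a monomial of $I$ repeatedly. Hence
$$
\void\in\gD_\gs\iff wx_k^\infty\in I,\qquad
\{k\}\in\gD_\gs\iff wx_{k+1}^\infty\in I .
$$
For $k=n$ the last condition is read as false, since $w\notin I$.

By Proposition~\ref{prop:link}, $(\gG_I)_{\ge\gs}$ has a matching with a single critical element, of dimension $k-1$, if $E\subseteq\supp(m)$ and \eqref{eq:star} fails. In all other cases it has a perfect matching. As $\dim X_I=h-1$, Lemma~\ref{lem:key}(3) gives (c) $\Rightarrow$ (d), and Lemma~\ref{lem:key}(2) gives (d) $\Rightarrow$ (a).
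\end{proof}

\begin{exmp}
Let $J$ be any stable ideal generated in degrees at most $r$, and let $I=J_{\ge d}$ with $d\ge r+n-1$. Each $w$ in (d) has degree at least $r$. By \cite[Lemma 1.1]{EK}, $wx_k^\infty\in I$ then forces $w\in J$, and so \eqref{eq:star} holds. Thus all high truncations of stable ideals give balls.
\end{exmp}

\begin{thm}\label{thm:CM}
Let $I$ have regular linear quotients, and let $S/I$ be Cohen-Macaulay of codimension $h$. Then $X_I$ is Cohen-Macaulay over every field. It is a ball if and only if $\#(\supp(m)\cup\set(m))\le h$ for all $m\in G(I)$ with $\#\set(m)\le h-2$, and it is then a PL ball. In particular, $X_I$ is a PL ball for every primary ideal $I$ with regular linear quotients.
\end{thm}

\begin{proof}
The projective dimension of $I$ is $h-1$, so $\dim X_I=\max_m\#\set(m)=h-1$. Let $\gs=(F,m)$, and put
$$
W=\supp(m)\setminus\set(m),\qquad r=h-1-\#\set(m).
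$$
The set $W$ is nonempty. Otherwise $(\supp(m),m)$ would be a symbol, and it would give a nonzero class of $\operatorname{Tor}_{s+1}(S/I,\kk)$ in a degree involving only $s=\#\supp(m)$ variables. The Koszul complex shows that this is impossible.

If $\set(m)\setminus F\not\subseteq\supp(m)$, then $\gD_\gs$ has no members. Otherwise we claim that
$$
\gD_\gs=\{B\subseteq W\mid\#B\le r\}.
$$
Indeed, $v^B\ge0$ if and only if $B\subseteq W$. If $v^B\in I$, then $\set(m)\cup B\subseteq\set(g(v^B))$ by Lemma~\ref{lem:g}, so $\#B\le r$. Conversely, let $B\subseteq W$ and $\#B\le r$. The prime generated by the variables indexed by $\set(m)\cup B$ has height less than $h$. So some generator of $I$ involves none of them, and $v^B\in I$.

Apply Proposition~\ref{prop:link} with $k\in W$. There are $\binom{\#W-1}{r}$ critical elements, all of dimension $h-1$. Since $X_I$ is collapsible, Lemma~\ref{lem:key}(3) shows that it is Cohen-Macaulay. For each $m$ this number of critical elements does occur, namely for $F=\set(m)$. By Lemma~\ref{lem:key}(2) and (3), $X_I$ is a PL ball if all these numbers are at most one, and is not a manifold otherwise. Finally, $\binom{\#W-1}{r}\le1$ means that $r=0$ or $\#W\le r+1$, which is the stated condition.

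A primary monomial ideal of codimension $h$ is Cohen-Macaulay, and its generators involve only $h$ variables. This gives the last assertion.
\end{proof}

\section{The complex supporting the modified Eliahou-Kervaire resolution}

In this section $I$ is Borel fixed. We write monomials as words $x_{\ga_1}\cdots x_{\ga_e}$ with $\ga_1\le\dots\le\ga_e$, and put $\ga_0=1$. Lowering letters preserves membership in $I$. By \cite[Lemma 1.1]{EK}, the shortest prefix of a word that lies in $I$ belongs to $G(I)$.

The basis elements of the modified resolution (\cite{OY1}, \cite[\S4]{OY2}) are again indexed by a generator $m=x_{\ga_1}\cdots x_{\ga_e}$ and a set $F\subseteq[\ga_e-1]$. An index $i\in F$ is placed in the column $j$ for which $\ga_{j-1}\le i<\ga_j$. Let $A_j$ consist of $\ga_j$ and the indices in column $j$. In this way the basis becomes the set of sequences $\gs=(A_1,\dots,A_e)$ of nonempty subsets of $[n]$ such that
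$$
\max A_j\le\min A_{j+1}\ \text{ for }j<e,\qquad \prod_{j=1}^e x_{\max A_j}\in G(I).
$$
Here $\dim\gs=\#F=\sum_j(\#A_j-1)$.

The differential has two kinds of terms. In the first, a nonmaximal element is deleted from some $A_j$. In the second, $\ga_j$ is replaced by a smaller $i\in A_j$, and the word is cut to its shortest prefix in $I$. Such a term is kept when the other indices of $F$ remain in their columns. This means that $i$ is the second largest element of $A_j$ and that the discarded sets are singletons.

Put $(A_1,\dots,A_e)\le(B_1,\dots,B_l)$ if $e\le l$ and $A_j\subseteq B_j$ for $j\le e$. Adding $\hat0$, we get a ranked poset $\widetilde\gG_I$. No generator is a proper prefix of another, so the relations that lower the dimension by one are exactly the terms just described. For a sequence $(B_1,\dots,B_l)$ we write $\gb_j=\max B_j$ and $\gb_0=1$. The length $l$ and the letters $\gb_j$ are order-preserving, so we may match the sequences of each generator separately.

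\begin{prop}[cf.\ {\cite[Corollary 4.9]{OY2}}]
$\widetilde\gG_I$ is a PL poset, and it has a perfect matching.
\end{prop}

\begin{proof}
The sequences with a given generator form a Boolean lattice, which is trivial only for the power of $x_1$. This gives a perfect matching.

Let $\gs<\gt=(C_1,\dots,C_f)$. Suppose $\gs=\hat0$. The sequences below $\gt$ with a given generator are described by $\gb_j\in B_j\subseteq C_j\cap[\gb_j]$. This Boolean lattice is trivial only if $\gb_j=\min C_j$ for all $j\le l$. That holds for exactly one generator, and we pair its vertex with $\hat0$.

Now let $\gs=(A_1,\dots,A_e)$, and put $A_j=\void$ for $j>e$. There is $k\le e$ with $A_k\ne C_k$. For $(B_1,\dots,B_l)\in[\gs,\gt]$, put $\gb_j=\min C_j$ for $l<j\le f$. Consider a nonempty fiber of the order-preserving map to $(\gb_j)_{j\ne k}$. If there are $j\ne k$ and $i\in C_j\setminus A_j$ with $i<\gb_j$, we toggle $i$ in $B_j$.

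Otherwise $B_j=A_j\cup\{\gb_j\}$ for $j\neq k$, and $\gb_j=\min C_j$ for $j>e$. Take any $B_k$ with $A_k\subseteq B_k\subseteq C_k$. The resulting word $x_{\gb_1}\cdots x_{\gb_f}$ lies in $I$, by comparison with $\gt$. Its shortest prefix in $I$ has length at least $e$, by comparison with $\gs$, and this length is nondecreasing in $B_k$. So the fiber is isomorphic to the nontrivial Boolean lattice $[A_k,C_k]$, and it has a perfect matching. Now apply Lemma~\ref{lem:key}(1).
\end{proof}

Thus the complex $\widetilde X_I$ of $\widetilde\gG_I$ is the one that supports the modified resolutions of $I$, $I^\gs$ and $\bpol(I)$.

\begin{thm}\label{thm:mod}
Let $I$ be Borel fixed and $h=h(I)$. Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{thm:EK} for $\widetilde X_I$ are each equivalent to the following.
\begin{enumerate}
\item[(d$'$)] For all $m\in G(I)$ with $k:=\max(m)<h$ and all $E\subseteq\supp(m)\setminus\{k\}$, the monomial $w=(m/x_k)\prod_{i\in E}(x_{i+1}/x_i)$ satisfies \eqref{eq:star}.
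\end{enumerate}
\end{thm}

\begin{proof}
Let $\gs=(A_1,\dots,A_e)$ have generator $m=x_{\ga_1}\cdots x_{\ga_e}$, and put $k=\ga_e$. The sequences above $\gs$ with a given generator $x_{\gb_1}\cdots x_{\gb_l}$, if any, are described by
\begin{equation}\label{eq:bool}
A_j\cup\{\gb_j\}\subseteq B_j\subseteq[\gb_{j-1},\gb_j]\qquad(1\le j\le l),
\end{equation}
where $A_j=\void$ for $j>e$. Suppose that this Boolean lattice is trivial. Then $\gb_j=\gb_e\in\{k,k+1\}$ for $j\ge e$, and
\begin{equation}\label{eq:tight}
A_j=[\gb_{j-1},\ga_j]\quad(j\le e),\qquad \gb_j\in\{\ga_j,\ga_j+1\}\quad(j<e).
\end{equation}
Hence $(\widetilde\gG_I)_{\ge\gs}$ has a perfect matching unless there are integers $\gb_1,\dots,\gb_{e-1}$ satisfying \eqref{eq:tight}. These integers are determined by $\gs$. They exist exactly when $F=[k-1]\setminus E$ with $E\subseteq\supp(m)\setminus\{k\}$, and then
$$
w:=x_{\gb_1}\cdots x_{\gb_{e-1}}=(m/x_k)\prod_{i\in E}(x_{i+1}/x_i).
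$$

Assume that $\gs$ has this form. Since $m/x_k\notin I$, we have $w\notin I$. The map sending a sequence above $\gs$ to $(\gb_1,\dots,\gb_{e-1},\max\{\gb_l,k+1\})$ is order-preserving. One of its fibers, say $Q$, consists of the sequences whose generator has the form $wx_k^tx_{k+1}^c$. It contains all the trivial lattices \eqref{eq:bool}, so the other fibers have perfect matchings. If $wx_k^\infty\notin I$, then $Q$ is empty.

Otherwise, let $t_1\ge1$ be least with $u^{(t_1)}:=wx_k^{t_1}\in I$. Let $t_0\ge0$ be least with $wx_k^{t_0}x_{k+1}^\infty\in I$, taking $t_0=t_1$ if $k=n$. For each $t$ with $t_0\le t<t_1$ there is a unique generator $u^{(t)}=wx_k^tx_{k+1}^c$, and it has $c\ge1$. By \eqref{eq:bool}, the index set of a member of $Q$ must contain $[k-1]$, and it is forced to contain $k$ exactly when $t=0$. In the notation $(F,m)$, the fiber $Q$ therefore consists of
$$
([k],u^{(t)})\quad(t_0\le t<t_1)\qquad\text{and}\qquad
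([k-1],u^{(t)})\quad(\max\{t_0,1\}\le t\le t_1).
$$
In $Q$, the element $([k],u^{(t)})$ covers $([k-1],u^{(t+1)})$, covers $([k-1],u^{(t)})$ if $t>0$, and covers nothing else. We pair it with the first of these. This is acyclic, since the Hasse diagram of $Q$ is a path. One element, of dimension $k-1$, remains if $t_0>0$, that is, if \eqref{eq:star} fails. Otherwise none remains. Lemma~\ref{lem:key} finishes the proof as in Theorem~\ref{thm:EK}.
\end{proof}

\section{Balls supporting minimal resolutions with other bases}

The following construction is modeled on the way Sinefakopoulos \cite{S} glues products of complexes to resolve principal Borel ideals.

\begin{thm}\label{thm:prod}
If $J$ has regular linear quotients, then the minimal free resolution of $\fm J$ is supported by a regular CW complex which is a PL $(n-1)$-ball.
\end{thm}

\begin{proof}
In the product of $X_J$ with the simplex on $[n]$, consider the cells $(F,m,A)$ with $\void\ne A\subseteq N(m)$. The set $N(m)$ can only grow when we pass to a face of $(F,m)$. Hence these cells form a subcomplex $X$, whose closed cells are PL balls. Give $(F,m,A)$ the degree $m+\be_F+\be_A$, which is strictly increasing. A monomial of $\fm J$ lies in $J$ but not in $G(J)$. So by Lemma~\ref{lem:g}(1), the degrees of the vertices generate $\fm J$.

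Let $X_{\le b}$ be nonempty. Among its cells with a given generator $m\ne g(b)$, we can toggle some $i\in\set(m)$ with $m_i<b_i$. The cells with generator $m=g(b)$ are the nonempty faces of the simplex on $\{j\mid m_j<b_j\}$, and this set is nonempty because $b\in\fm J$. Thus $X_{\le b}$ is collapsible, and $X$ supports a minimal free resolution of $\fm J$. Taking $b$ large gives a perfect matching on the face poset of $X$.

Fix a cell $(F,m,A)$, and put $b=m+\be_F$. The cells $(G,u,A')$ above it with a given generator $u$, if any, are described by
$$
\{i\mid u_i<b_i\}\subseteq G\subseteq\set(u),\qquad A\subseteq A'\subseteq N(u).
$$
This Boolean lattice is trivial only if $N(u)=A$ and $u_i=b_i-1$ for all $i\notin A$. These conditions determine $\hat u$, and hence $u$. So there is a matching with at most one critical cell, of dimension $\#\set(u)+\#N(u)-1=n-1$. Now apply Lemma~\ref{lem:key}(2).
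\end{proof}

\begin{thm}\label{thm:lin}
Let $I$ be a stable ideal generated in one degree, and $h=h(I)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $I$ is minimally resolved by a ball.
\item[(b)] $x_hm/x_{\max(m)}\in I$ for all $m\in G(I)$.
\item[(c)] $I=(x_1,\dots,x_h)JS$ for a stable or unit ideal $J\subseteq\kk[x_1,\dots,x_h]$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (b). The cells of the ball have the same dimensions and degrees as the Eliahou-Kervaire symbols, and each lies in the closure of an $(h-1)$-cell. Let $k=\max(m)<h$. Then $x_{[k-1]}m$ divides $x_{[h-1]}u$ for some $u\in G(I)$ with $\max(u)=h$. Hence $x_hm/x_k$ divides $u$. The two have the same degree, so they are equal.

(b) $\Rightarrow$ (c). Let $J$ be generated by the monomials $s=m/x_{\max(m)}$ with $m\in G(I)$. By (b) and stability, $x_is\in G(I)$ for all $i\le h$. This gives the factorization. For $i<\max(s)$ it also gives $x_is/x_{\max(s)}\in J$, so $J$ is stable or the unit ideal.

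(c) $\Rightarrow$ (a). Apply Theorem~\ref{thm:prod} in $\kk[x_1,\dots,x_h]$. If $J$ is the unit ideal, take a simplex.
\end{proof}

\begin{exmp}
Consider the ideal $I=(x_1^2,x_1x_2,x_1x_3,x_2^3,x_2^2x_3)$ of \cite[Remark 6.2]{OY2}. Both (d) and (d$'$) fail for $m=x_1x_2$ and $E=\{1\}$, so neither $X_I$ nor $\widetilde X_I$ is a ball. However, $I=(x_1,x_2,x_3)(x_1,x_2^2)$. Theorem~\ref{thm:prod} resolves it minimally by a triangle and a square with a common edge.
\end{exmp}

\section{Recognizing Borel fixed ideals minimally resolved by a ball}

The goal of this section is the following theorem, in which an ideal is given by the list of its minimal generators.

\begin{thm}\label{thm:NP}
Over any field, it is NP-hard to decide whether a Borel fixed ideal in six variables is minimally resolved by a ball.
\end{thm}

We reduce from $3$-colorability of graphs, which is NP-complete (\cite{GJ}). Let $K$ be a graph on $\{0,\dots,q-1\}$. Call $(\kappa,\kappa')\in\{0,1,2\}^2$ {\em forbidden for} $(i,j)$ if $i=j$ and $\kappa\neq\kappa'$, or if $ij$ is an edge and $\kappa=\kappa'$. Then $K$ is $3$-colorable if and only if there are maps $f,f'$ from its vertices to $\{0,1,2\}$ such that $(f(i),f'(j))$ is never forbidden for $(i,j)$.

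Name the variables $t_1,t_2,x,y_1,y_2,z$, in this order. For $p\in\ZZ^2$, put $|p|=p_1+p_2$ and $\omega(p)=3p_1+2p_2$. Let
$$
D=4q+1,\qquad C_\kappa=\{4\kappa,4\kappa+1\},\qquad C=C_0\cup C_1\cup C_2 .
$$
For $\ga,p\in\NN^2$ with $|\ga|<D$ and $|p|<20$, let $\eps_\ga(p)$ be the sum of the following terms:
\begin{itemize}
\item $\ga_1$, if $p_1\notin C$;
\item $|\ga|$, if $p_2\notin C$;
\item $1$, if $(\ga_1,|\ga|)=(2i+1,2q+2j+1)$ for vertices $i,j$ of $K$, and $p\in C_\kappa\times C_{\kappa'}$ with $(\kappa,\kappa')$ forbidden for $(i,j)$.
\end{itemize}
Then $0\le\eps_\ga(p)<2D$. Put
$$
\nu(\ga)=6D-2\omega(\ga),\qquad \ell_\ga(p)=2D(60-\omega(p))+\eps_\ga(p),
$$
and put $\ell_\ga(p)=0$ for $|p|=20$. Let $I_K$ be generated by
\begin{align*}
m(\ga)&=t^\ga &&(|\ga|=D),\\
m(\ga)&=t^\ga x^{\nu(\ga)+1} &&(|\ga|<D),\\
m(\ga,p)&=t^\ga x^{\nu(\ga)}y^pz^{\ell_\ga(p)} &&(|\ga|<D,\ |p|\le20).
\end{align*}
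The positive even number $\nu(\ga)$ decreases strictly as $\omega(\ga)$ increases. For $|p|<20$, the positive number $\ell_\ga(p)$ decreases strictly as $\omega(p)$ increases. Hence none of these monomials divides another.

The ideal is Borel fixed. Indeed, the moves $t_2\to t_1$, $x\to t_2$, $y_1\to x$, $y_2\to y_1$ and $z\to y_2$ turn a generator into a multiple of
$$
m(\ga+(1,-1)),\quad m(\ga+(0,1)),\quad m(\ga),\quad m(\ga,p+(1,-1)),\quad m(\ga,p+(0,1)),
$$
respectively. There are $O(q^2)$ generators, with exponents $O(q)$. So Theorem~\ref{thm:NP} follows from Propositions~\ref{prop:nec} and~\ref{prop:suf} below.

\begin{prop}\label{prop:nec}
If $I_K$ is minimally resolved by a ball $X$, then $K$ is $3$-colorable.
\end{prop}

\begin{proof}
Index the cells of $X$ by the Eliahou-Kervaire symbols of the same dimensions and degrees. Of the incidences, we know only that the degree of a face divides that of the cell. The $5$-cells correspond to the generators $m(\ga,p)$ with $|p|<20$. We call $\ga$ the {\em type} and $p$ the {\em site} of such a cell.

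The {\em dual graph} has the $5$-cells as vertices, and as edges the $4$-cells lying in two $5$-cells. The poset of nonempty cells is Cohen-Macaulay over $\ZZ/2$. Hence so are its upper intervals and all their rank selections (\cite[\S11]{B95}). This gives two facts.
\begin{enumerate}
\item[(i)] The $5$-cells and $4$-cells containing a given cell form a nonempty connected subgraph.
\item[(ii)] Every cycle of the dual graph is, modulo $2$, a sum of cycles each of which lies in the subgraph belonging to one $3$-cell.
\end{enumerate}
Here (ii) expresses the vanishing of $H_1$ for the poset of cells of dimension at least $3$.

\smallskip
{\em Step 1. Let $\delta,\gamma$ be types with $\omega(\delta)\le\omega(\gamma)$. The $5$-cells whose type $\ga$ satisfies $\ga\ge\delta$ and $\omega(\ga)\le\omega(\gamma)$ induce a connected subgraph.}

These are the $5$-cells in the set $O=O(\delta,\gamma)$ of cells whose degree is divisible by $t^\delta t_1t_2x^{\nu(\gamma)}$. By (i), it suffices to show that they lie in one connected component of the poset $O$.

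The complement of $O$ is $X_1\cup X_2\cup X_3$, where $X_l$ for $l=1,2$ consists of the cells of $t_l$-degree at most $\delta_l$, and $X_3$ consists of those of $x$-degree less than $\nu(\gamma)$. These subcomplexes and their intersections have the form $X_{\le b}$, so they are empty or $\kk$-acyclic. The pairwise intersections contain $m(\delta)$, $t_2^D$ and $t_1^D$, and the triple intersection is empty. By Mayer-Vietoris,
$$
H_*(O):=H_*(X,X_1\cup X_2\cup X_3;\kk)
$$
is one-dimensional, and inclusions between such configurations induce isomorphisms. Also, $H_*(O)$ is a direct sum over the components of $O$.

We first show that $O_\ga:=O(\ga,\ga)$ is connected. The symbol of a cell in $O_\ga$ has generator $m(\ga')$ or $m(\ga',p)$ with $\ga'\ge\ga$ and $\omega(\ga')\le\omega(\ga)$. So $\ga'=\ga$, and all cells of $O_\ga$ have $t$-degree $\ga+(1,1)$. If $O_\ga$ is disconnected, some component $O'$ has zero homology. Take a minimal degree occurring in $O'$, and obtain $b$ from it by making its two $t$-entries large. The cells of $O'\cap X_{\le b}$ all have the same degree. By minimality of the resolution they are pairwise nonincident, so they contribute nonzero homology to $H_*(O_\ga\cap X_{\le b})$. Now repeat the Mayer-Vietoris computation inside $X_{\le b}$, which contains $t_1^D$ and $t_2^D$. If $X_1\cap X_2\cap X_{\le b}$ is empty, then $H_*(O_\ga\cap X_{\le b})=0$. Otherwise it maps isomorphically to $H_*(O_\ga)$, in which $O'$ contributes nothing. Both cases are contradictory.

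For each type $\ga$ in the statement, the projection $H_*(O)\to H_*(O_\ga)$ is an isomorphism. So the component of $O$ that carries the homology meets $O_\ga$, and hence contains it. This proves Step 1.

\smallskip
{\em Step 2. Walls.}
For $a\in\{0,2,\dots,2q-2\}$, the {\em wall} $U_a$ divides the $5$-cells into the sides $\ga_1\le a$ and $\ga_1>a$. For $s\in\{2q,2q+2,\dots,4q-2\}$, the wall $V_s$ divides them into the sides $|\ga|\le s$ and $|\ga|>s$. Step 1 applies to the sets of types $\{\delta,\delta+(0,1)\}$ and $\{\delta,\delta+(0,1),\delta+(1,0)\}$. Each side of each wall is a connected union of overlapping sets of this form; for the side $|\ga|>s$ we use $s+2<D$. So each side induces a connected subgraph.

A {\em door} of a wall is an edge of the dual graph joining its two sides. Every wall has doors, since the dual graph is connected. The following is a form of the separation property of tracks (cf.\ \cite{D}).
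\begin{enumerate}
\item[(iii)] If the doors of a wall are split into two nonempty classes, then some $3$-cell lies in a door of each class.
\end{enumerate}
Indeed, since both sides are connected, some cycle uses exactly one door from each class. Every cycle uses an even number of doors. If (iii) failed, each of the cycles in (ii) would use an even number of doors from the first class. This is a contradiction.

\smallskip
{\em Step 3. Coloring the walls.}
A cell of dimension at least $3$ has a symbol $(F,m(\gamma,r))$, where we regard $F$ as a set of variables. Suppose that it lies in a $5$-cell of type $\ga$ and site $p$. Comparing degrees gives $\ga-\gamma\ge(-1,-1)$ and $p-r\ge(-1,-1)$. The $x$-degrees give $\omega(\ga)\le\omega(\gamma)$. We also have $\omega(p)\le\omega(r)$: this follows from the $z$-degrees if $|r|<20$, and from $|p|<|r|$ if $|r|=20$. Hence
\begin{equation}\label{eq:off}
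\ga-\gamma,\ p-r\ \in\ \{(0,0),\,(0,-1),\,(-1,1),\,(-1,0),\,(-1,-1)\}.
\end{equation}
Moreover $\ga_l\ge\gamma_l$ if $t_l\in F$, and $p_l\ge r_l$ if $y_l\in F$.

Let the cell be a door. Its two $5$-cells have different types, so $F=\{t_l,x,y_1,y_2\}$ for some $l$. Both therefore have the site $r$, and the $z$-degrees give
\begin{equation}\label{eq:eps}
\eps_\gamma(r)\le\eps_\ga(r)
\end{equation}
for each of the two types $\ga$. For a door of $U_a$, the type on the upper side is $\gamma$, and that on the lower side is $\gamma+(-1,1)$ or $\gamma+(-1,0)$. Then \eqref{eq:eps} forces $r_1\in C$. For a door of $V_s$, the type on the lower side is $\gamma-(1,0)$ or $\gamma-(0,1)$, and \eqref{eq:eps} forces $r_2\in C$. Give the door the color $\kappa$ with $r_1\in C_\kappa$ in the first case, and with $r_2\in C_\kappa$ in the second.

By \eqref{eq:off}, the sites of two doors with a common $3$-cell differ by at most $2$ in each entry. Distinct sets $C_\kappa$ are at distance at least $3$. So by (iii), all doors of a wall have the same color. Let $f(i)$ be the color of $U_{2i}$ and $f'(j)$ that of $V_{2q+2j}$.

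\smallskip
{\em Step 4. The pair $(f(i),f'(j))$ is not forbidden.}
Put $a=2i$ and $s=2q+2j$. Split the doors of $U_a$ according to the side of $V_s$ on which their upper $5$-cell lies. Both classes are nonempty, because each side of $V_s$ is connected and meets both sides of $U_a$. Let $\rho$ be a $3$-cell given by (iii), with symbol $(F,m(\gamma,r))$.

Among the types of the $5$-cells containing $\rho$, two have first entry $a+1$ and one has first entry $a$. By \eqref{eq:off}, the former are $\gamma$ and $\gamma-(0,1)$, and $F$ contains neither $t_1$ nor $t_2$. Thus $(\gamma_1,|\gamma|)=(a+1,s+1)$ and $F=\{x,y_1,y_2\}$. In particular, all $5$-cells containing $\rho$ have the site $r$. By (i), $\rho$ also lies in a door of $V_s$. Hence $r\in C_{f(i)}\times C_{f'(j)}$.

Apply \eqref{eq:eps} to the door of $U_a$ containing $\rho$ whose upper type is $\gamma$. Its lower type $\ga$ has even first entry, so $\eps_\ga(r)=0$. Therefore $\eps_\gamma(r)=0$, which says that $(f(i),f'(j))$ is not forbidden for $(i,j)$.
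\end{proof}

\begin{prop}\label{prop:suf}
If $K$ is $3$-colorable, then $I_K$ is minimally resolved by a PL $5$-ball.
\end{prop}

\begin{proof}
Let $f$ be a proper coloring. For $a\in\NN$, let $L_a$ be the real interval $[4\kappa,4\kappa+1]$, where $\kappa=f(\lfloor a/2\rfloor\bmod q)$.

\smallskip
{\em Step 1. The poset.}
Let $B$ be the triangle $\{\xi\in\RR^2_{\ge0}\mid|\xi|\le D\}$, cut along the lines $\xi_1\in\ZZ$ and $|\xi|\in\ZZ$. The {\em type} of a cell of $B$ is its vertex $\ga$ with least $\omega$. Its other vertices are among $\ga+(0,1)$, $\ga+(1,-1)$ and $\ga+(1,0)$. The cells of type $\ga$ form a Boolean lattice, of rank $2$ if $|\ga|<D$.

Let $Y$ be the triangle $\{p\in\RR^2_{\ge0}\mid|p|\le20\}$, cut along the lines $p_1\in\ZZ$ and $p_2\in\ZZ$. Let $Z$ be the cone over $Y$ with apex $o$. Its nonempty closed cells are the nonempty cells $c$ of $Y$ and the cones $c*o$, including $\void*o=o$.

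Let $R$ be $Y$, the empty set, or a lattice rectangle in $[0,9]^2$. Then $c\cap R$ is a face of $c$, possibly empty, for each cell $c$ of $Y$. Define
$$
\pi_R(c*o)=(c\cap R)*o,\qquad
\pi_R(c)=\begin{cases}c&\text{if }c\subseteq R,\\ (c\cap R)*o&\text{otherwise.}\end{cases}
$$
These maps are order-preserving, do not raise dimension, and satisfy $\pi_{R'}\pi_R=\pi_{R\cap R'}$.

Let $\ga'$ be a vertex of a cell of type $\ga$, and put $a=\ga_1$ and $s=|\ga|$. Define $\pi_{\ga\ga'}=\pi_R$ by the first applicable line of
$$
R=\begin{cases}
Y&\text{if }\ga'=\ga,\\
\void&\text{if }|\ga'|=D,\\
L_a\times L_s&\text{if }\ga'=\ga+(1,0),\text{ or if }\ga'_1\text{ and }|\ga'|\text{ are both odd},\\
L_a\times[0,9]&\text{if }\ga'=\ga+(1,-1),\\
[0,9]\times L_s&\text{if }\ga'=\ga+(0,1).
\end{cases}
$$
We claim that $\pi_{\ga'\ga''}\pi_{\ga\ga'}=\pi_{\ga\ga''}$ for the types of a descending chain of three cells. Only the case of three distinct types with $|\ga''|<D$ needs attention, and then $\ga''=\ga+(1,0)$. One of the two rectangles has first factor $L_a$, and the other has second factor $L_s$. Both contain $L_a\times L_s$; here we use that $L_{a+1}=L_a$ and $L_{s+1}=L_s$ if $a+1$ and $s+1$ are odd. So their intersection is $L_a\times L_s$, as required.

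Let $\gG$ consist of $\hat0$ and the pairs $(\gb,\zeta)$ of nonempty cells of $B$ and $Z$, where $\zeta=o$ is required if the type $\ga$ of $\gb$ has $|\ga|=D$. For $\gb,\gb'$ of types $\ga,\ga'$, write $\pi_{\gb\gb'}=\pi_{\ga\ga'}$, and put
$$
(\gb',\zeta')\le(\gb,\zeta)\iff\gb'\le\gb\ \text{ and }\ \zeta'\le\pi_{\gb\gb'}(\zeta).
$$
With $\dim(\gb,\zeta)=\dim\gb+\dim\zeta$, this is a ranked poset.

\smallskip
{\em Step 2. If $\eta\le\pi_R(\zeta)$, then $\Theta=\{\theta\le\zeta\mid\pi_R(\theta)=\eta\}$ has a matching with exactly one critical element, of dimension $\dim\eta$.}

If $\eta$ is a cell of $Y$, then $\Theta=\{\eta\}$. So let $\eta=c'*o$. If $\zeta$ is a cone, pairing $c$ with $c*o$ leaves only $\eta$. Otherwise $\zeta$ is a cell of $Y$ not contained in $R$, and $\Theta$ consists of the faces $c\neq c'$ of $\zeta$ with $c\cap R=c'$. If $c'=\void$, these form a closed cell or a path, which collapses to a vertex. If $c'\neq\void$, they are obtained by extending $c'$ in a nonempty set of the coordinate directions in which $\zeta$ leaves $R$. Toggling one such direction leaves one cell, of dimension $\dim c'+1$.

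\smallskip
{\em Step 3. $\gG$ is a PL poset.}
Let $\gs<\gt=(\gb,\zeta)$, and let $\gb'$ be the first component of $\gs$, with $\gb'=\void$ if $\gs=\hat0$. The face poset of $Z$ is the product of that of $Y$ with a two-element chain, so its nontrivial intervals have perfect matchings. This settles the case $\gb'=\gb$.

Let $\gb'<\gb$. The interval $[\gb',\gb]$ lies in the face poset of a polygon, so it has an order-preserving map to a chain whose fibers are covering pairs. It thus suffices to match perfectly the part of $[\gs,\gt]$ lying over one such pair $\gb_2<\gb_1$. Put $\zeta_1=\pi_{\gb\gb_1}(\zeta)$. If $\gb_2=\void$, this part is the face poset of $\zeta_1$.

Otherwise put $\pi=\pi_{\gb_1\gb_2}$, and use the order-preserving map given by $(\gb_2,\eta)\mapsto\eta$ and $(\gb_1,\theta)\mapsto\pi(\theta)$. A nonempty fiber consists of $(\gb_2,\eta)$, where $\eta\le\pi(\zeta_1)$, and of all $(\gb_1,\theta)$ with $\theta\le\zeta_1$ and $\pi(\theta)=\eta$. Match the latter by Step 2, and pair the critical element with $(\gb_2,\eta)$. This is acyclic, because $(\gb_2,\eta)$ is the only element of its dimension in the fiber. Now Lemma~\ref{lem:key}(1) applies.

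\smallskip
{\em Step 4. The complex $X$ of $\gG$ is a PL $5$-ball.}
Pairing $(\gb,c)$ with $(\gb,c*o)$ leaves the subcomplex $B\times\{o\}$, which is a disc. So $\gG$ has a perfect matching.

Let $\gs=(\gb',\zeta')$, with $\gb'$ of type $\ga'$. If $|\ga'|=D$, the same pairing reduces $\gG_{\ge\gs}$ to the set of cells of $B$ containing $\gb'$. This set has a perfect matching, since $\gb'$ lies on the boundary of $B$.

Let $|\ga'|<D$. The function $(\ga_1,|\ga|)$ of the type is order-reversing, so we may treat each type separately. The part of $\gG_{\ge\gs}$ of type $\ga$, if nonempty, is the product
$$
\{\gb\ge\gb'\mid\gb\text{ has type }\ga\}\times\{\zeta\mid\pi_{\ga\ga'}(\zeta)\ge\zeta'\}.
$$
The first factor is Boolean. If it is trivial, then it consists of the $2$-cell of type $\ga$, and the interior points $\xi$ of $\gb'$ satisfy $\ga_1<\xi_1\le\ga_1+1$ and $|\ga|<|\xi|\le|\ga|+1$. So this happens for at most one $\ga$.

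For that $\ga$ we have $\pi_{\ga\ga'}=\pi_R$, where $R$ is a disc. In the second factor, pair $c$ with $c*o$ whenever both occur. Nothing remains unless $\zeta'=c'*o$ with $c'\subseteq R$. In that case the remainder is $\{c*o\mid c'\le c\subseteq R\}$, which is closed downward in the second factor. It is isomorphic to the set of cells of the disc $R$ containing $c'$, which has a matching whose only possible critical element is one $2$-cell. So $\gG_{\ge\gs}$ has a matching with at most one critical element, of dimension $2+3=5$. Now Lemma~\ref{lem:key}(2) applies.

\smallskip
{\em Step 5. $X$ supports a minimal free resolution of $I_K$.}
Give the vertices $(\ga,o)$ and $(\ga,p)$ the degrees $m(\ga)$ and $m(\ga,p)$. Give each cell the least common multiple of the degrees of its vertices.

Let $\pi_{\ga\ga'}=\pi_R$ with $\ga'\ne\ga$, and let $p\in R$ be a lattice point. We claim that $\eps_{\ga'}(p)\le\eps_\ga(p)$. If $\ga'_1>\ga_1$, then $p_1\in C$, and if $|\ga'|>|\ga|$, then $p_2\in C$. If $(\ga'_1,|\ga'|)=(2i+1,2q+2j+1)$, then $p\in C_{f(i)}\times C_{f(j)}$, so the third term of $\eps_{\ga'}(p)$ is absent. This proves the claim.

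Let $\gb$ have type $\ga$. To $(\gb,o)$ assign the generator $m=m(\ga)$. To $(\gb,c)$ and $(\gb,c*o)$ with $c\ne\void$ assign $m=m(\ga,p)$, where $p$ is the vertex of $c$ with least $\omega$. By the claim and the monotonicity of $\nu$, the vertices over $\ga'\neq\ga$ affect only the $t$-degree of the cell. It follows that the cells assigned to $m$ form a Boolean lattice, with the dimensions $\#F$ and the degrees $x_Fm$ of the Eliahou-Kervaire symbols $(F,m)$.

On passing to a face, either $m$ is unchanged or $(\omega(\ga),\omega(p))$ increases lexicographically, where $\omega(p)$ is read as $\infty$ for $m(\ga)$. So we may match the cells of each generator separately. In a nonempty $X_{\le b}$, only the Boolean lattice of $g(b)$ is trivial. Hence $X_{\le b}$ is collapsible, and $X$ supports a free resolution of $I_K$. It has the ranks of the Eliahou-Kervaire resolution, so it is minimal.
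\end{proof}

\section{Final remarks}

\begin{rem}
Let $\gD$ be a simplicial complex on $[r]$, and consider the ideal $J_\gD$ generated by the monomials $u_B=x_{[r]\setminus B}\,y_B$ with $B\in\gD$. List them by increasing $\#B$. The colon ideal at $u_B$ is $(x_i\mid i\in B)$, and $g(x_iu_B)=u_{B\setminus i}$ for $i\in B$. So $J_\gD$ has regular linear quotients. The cells of $X_{J_\gD}$ correspond to the intervals $[B\setminus F,B]$ of $\gD$, so $X_{J_\gD}$ is the standard cubical subdivision of the cone over $\gD$. This family shows the limits of Theorem~\ref{thm:CM}.

(1) If $\gD$ consists of three points, then $J_\gD$ is Cohen-Macaulay of codimension $2$, and $X_{J_\gD}$ is a star with three edges (cf.\ the labeled trees in \cite{Fl}). The degree of each edge is divisible by only two generators, so no other regular CW complex supports the minimal resolution. Thus ``primary'' cannot be weakened to ``Cohen-Macaulay'' in the last assertion of Theorem~\ref{thm:CM}, even after a change of bases.

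(2) If $\gD$ is a closed manifold of dimension at least $5$, then $X_{J_\gD}$ is a ball if and only if $\gD$ is a sphere. By Novikov's theorem (see \cite{VKF}), this is undecidable. So no effective criterion like that of Theorem~\ref{thm:EK} exists for all Herzog-Takayama resolutions.
\end{rem}

Our method gives PL balls, but it does not give shellings. Also, the reduction in Theorem~\ref{thm:NP} uses all six variables. We leave the following open.

\begin{ques}
Are the balls in Theorems~\ref{thm:EK} and~\ref{thm:mod} always shellable? What is the least number of variables for which Theorem~\ref{thm:NP} holds?
\end{ques}

\begin{thebibliography}{99}
\bibitem{BaWe} E. Batzies and V. Welker,
{\em Discrete Morse theory for cellular resolutions},
J. Reine Angew. Math. {\bf 543} (2002), 147--168.
\bibitem{BS} D. Bayer and B. Sturmfels,
{\em Cellular resolutions of monomial modules},
J. Reine Angew. Math. {\bf 502} (1998), 123--140.
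\bibitem{B84} A. Bj\"orner,
{\em Posets, regular CW complexes and Bruhat order},
European J. Combin. {\bf 5} (1984), 7--16.
\bibitem{B95} A. Bj\"orner,
{\em Topological methods}, in: Handbook of Combinatorics, vol. 2, Elsevier, 1995, 1819--1872.
\bibitem{C} T. Clark,
{\em A minimal poset resolution of stable ideals},
in: Progress in Commutative Algebra 1, de Gruyter, 2012, 143--166.
\bibitem{DM} A. Dochtermann and F. Mohammadi,
{\em Cellular resolutions from mapping cones},
J. Combin. Theory Ser. A {\bf 128} (2014), 180--206.
\bibitem{D} M. J. Dunwoody,
{\em The accessibility of finitely presented groups},
Invent. Math. {\bf 81} (1985), 449--457.
\bibitem{EK} S. Eliahou and M. Kervaire,
{\em Minimal resolutions of some monomial ideals},
J. Algebra {\bf 129} (1990), 1--25.
\bibitem{Fl} G. Fl{\o}ystad,
{\em Cellular resolutions of Cohen-Macaulay monomial ideals},
J. Commut. Algebra {\bf 1} (2009), 57--89.
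\bibitem{F} R. Forman,
{\em Morse theory for cell complexes},
Adv. Math. {\bf 134} (1998), 90--145.
\bibitem{GJ} M. R. Garey and D. S. Johnson,
{\em Computers and Intractability}, Freeman, 1979.
\bibitem{G} A. Goodarzi,
{\em Cellular structure for the Herzog-Takayama resolution},
J. Algebraic Combin. {\bf 41} (2015), 21--28.
\bibitem{HT} J. Herzog and Y. Takayama,
{\em Resolutions by mapping cones},
Homology Homotopy Appl. {\bf 4} (2002), 277--294.
\bibitem{K} D. Kozlov,
{\em Combinatorial Algebraic Topology}, Springer, 2008.
\bibitem{M} J. Mermin,
{\em The Eliahou-Kervaire resolution is cellular},
J. Commut. Algebra {\bf 2} (2010), 55--78.
\bibitem{NR} U. Nagel and V. Reiner,
{\em Betti numbers of monomial ideals and shifted skew shapes},
Electron. J. Combin. {\bf 16} (2) (2009), Research Paper 3.
\bibitem{OY1} R. Okazaki and K. Yanagawa,
{\em Alternative polarizations of Borel fixed ideals, Eliahou-Kervaire type resolution and discrete Morse theory},
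J. Algebraic Combin. {\bf 38} (2013), 407--436.
\bibitem{OY2} R. Okazaki and K. Yanagawa,
{\em On CW complexes supporting Eliahou-Kervaire type resolutions of Borel fixed ideals},
Collect. Math. {\bf 66} (2015), 125--147. Numbering as in arXiv:1304.3906.
\bibitem{RS} C. P. Rourke and B. J. Sanderson,
{\em Introduction to Piecewise-Linear Topology}, Springer, 1972.
\bibitem{S} A. Sinefakopoulos,
{\em On Borel fixed ideals generated in one degree},
J. Algebra {\bf 319} (2008), 2739--2760.
\bibitem{VKF} I. A. Volodin, V. E. Kuznetsov and A. T. Fomenko,
{\em The problem of discriminating algorithmically the standard three-dimensional sphere},
Russian Math. Surveys {\bf 29} (5) (1974), 71--172.
\end{thebibliography}
\end{document}
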